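\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\<{\langle}
\def\>{\rangle}
\def\N{\mathcal N}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cL{\mathcal L}

\begin{document}
\begin{frontmatter}

\title{Extreme intermittency in the helicity-preserving GOY model with closely spaced shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scaling exponents of the randomly forced GOY shell model are bounded rigorously along the parameter curve on which a helicity-like quantity is conserved. For shell ratios $\lambda$ close to one, it is proved that $\zeta_p\le 1+(p-1)\ln\lambda/5$ at every order $p\ge3$. Kolmogorov scaling therefore fails at any given order above three once the shells are close enough, and helicity conservation does not select the exponents of three-dimensional turbulence. The bound is traced to a solitary wave of the zero-spacing model, whose existence and stability are established analytically. At small spacing this wave becomes a burst that crosses the inertial range with almost no loss of energy.
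\end{abstract}

\begin{keyword}
GOY shell model \sep intermittency \sep helicity \sep solitary wave \sep universality
\end{keyword}
\end{frontmatter}

\section{Introduction}

The velocity fluctuations of a turbulent fluid become more intermittent as the scale decreases, so that the structure function exponents $\zeta_p$ fall below the Kolmogorov value $p/3$ for $p>3$. Shell models reproduce this effect with few degrees of freedom \cite{Luca}. The best known is the GOY model \cite{Gled,OY}, whose exponents at the standard shell ratio $\lambda=2$ are close to those measured in fluids.

Kadanoff {\it et al.}~\cite{KLWB} attributed this agreement to a second quadratic invariant that resembles helicity. They conjectured that the same exponents hold along the whole parameter curve on which it is conserved. Bowman {\it et al.}~\cite{Bowman} contradicted the conjecture with fully resolved simulations: along the curve they found $\zeta_6\approx1.73$, $1.50$, and $1.25$ for $\lambda=2$, $10/7$, and $5/4$. Further simulations of the dependence on spacing appear in \cite{MG}. These are fits over a finite range of wavenumbers, and they do not determine where the trend ends. Anomalous exponents have been calculated analytically in specially designed shell models \cite{M21,MT}. For the GOY model itself, the closest rigorous result that we know is Kim's computer-assisted proof of stable blowup for the inviscid, unforced equations at $\lambda=2$ \cite{Kim}, which does not concern stationary statistics.

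Here we prove that on the helicity-preserving curve, for $\lambda$ close to one, the stationary exponents satisfy
\be
\zeta_p\le 1+\frac{p-1}{5}\ln\lambda\qquad\text{for all }p\ge3.\label{main}
\ee
An exponent that is constant along the curve can thus be no larger than one, and the conjectured values are impossible. Moreover, $\zeta_p<p/3$ at any given $p>3$ when $\lambda$ is close enough to one. The bound is asymptotically sharp under the customary assumptions that $\zeta_3=1$ and that no exponent is negative. Concavity then gives $\zeta_p\ge1$ for $p\ge3$, so that all these exponents tend to the Burgers value $1$ as $\lambda\to1$. Neither assumption is used to prove~(\ref{main}).

The mechanism is a pulse that Andersen {\it et al.}~\cite{ABJNO} observed numerically at $\lambda=1$. We prove that it exists in Sect.~\ref{wave} and that it is linearly stable in Sect.~\ref{stability}. In Sect.~\ref{bursts} we show that for $\lambda>1$ it loses only a fraction $O(\ln^2\lambda)$ of its energy per shell, even in a rough background. In Sect.~\ref{statistics} we convert this into a statement about the stationary state. Some constants are bounded, by elementary arithmetic, in the appendices.

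Several ideas are borrowed. The link between bursts and high-order exponents goes back to \cite{Siggia,DG,M13}. Exponential weights for solitary waves were used in \cite{PW,FP}, and the removal of neutral modes by a change of variables follows the Darboux method of, e.g., \cite{KMM}. Kim \cite{Kim} also adjusts the symmetry parameters one shell at a time. The wake of the burst is the analog of the shelf behind a perturbed Korteweg--de~Vries soliton \cite{KN}, and coupling two solutions through a shift of the noise is a standard device \cite{Hairer}.

\section{Preliminaries}\label{prelim}

The complex shell velocities $u_0,\ldots,u_{N-1}$, with wavenumbers $k_n=\lambda^n$, obey
\be
\Big(\frac{d}{dt}+\nu k_n^2\Big)u_n=ik_n\Big(u_{n+1}u_{n+2}+\frac{\beta}{\lambda}u_{n-1}u_{n+1}-\frac{1+\beta}{\lambda^2}u_{n-1}u_{n-2}\Big)^*+\mathcal F_n+\sigma_n\dot W_n,\label{GOY}
\ee
where $u_n=0$ outside this range. We take $\lambda=1/(1+\beta)$, so that the nonlinearity conserves both $\sum|u_n|^2$ and the helicity $\sum(-1)^nk_n|u_n|^2$.

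The constant force $\mathcal F_n$ is confined to finitely many shells and may vanish. The $W_n$ are independent complex Brownian motions. Their amplitudes $\sigma_n>0$ are assumed to decay faster than every power of $k_n$, with
\be
\ln(1/\sigma_n)=o(n^2).\label{noise}
\ee
An example is white-noise stirring of the first shell, supplemented by $\sigma_n=\varsigma\exp(-n^{3/2})$ for an arbitrarily small $\varsigma>0$.

Fix the forcing, take any sequence along which $\nu\to0$ and $N\to\infty$, and let $\<\cdot\>$ denote the average in the corresponding stationary states. We define $\zeta_p$ as the supremum of those $\zeta$ for which
\be
\limsup\,\<|u_n|^p\>\le Ck_n^{-\zeta}\quad\text{for some $C$ and all $n$}.\label{zetadef}
\ee
This is the usual exponent whenever inertial-range power laws hold.

\medskip\noindent{\bf Theorem.} {\it There is a number $\lambda_0>1$, independent of $p$, of the forcing, and of the sequence, such that~(\ref{main}) holds for $1<\lambda<\lambda_0$.}\medskip

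We write $h=\ln\lambda$ and $u_n=iv_n$. The nonlinear term for $v_n$ is
\be
\N_n(v)=\lambda^n\big[\lambda^{-3}v_{n-2}v_{n-1}+(\lambda^{-1}-\lambda^{-2})v_{n-1}v_{n+1}-v_{n+1}v_{n+2}\big]^*.\label{N}
\ee
It commutes with the phase rotations $v_n\to e^{i\theta_n}v_n$, where $\theta_n+\theta_{n+1}+\theta_{n+2}=0$.

\section{Solitary wave at zero spacing}\label{wave}

Consider $\dot v=\N(v)$ at $\lambda=1$, with $n$ running over all integers. We seek an even, positive, log-concave probability density $G$ such that
\be
f(x)=\int_{x-3/2}^{x+3/2}G,\qquad ZG(x)=f(x-\tfrac12)f(x+\tfrac12)\label{profile}
\ee
for some $Z>0$. Differentiation then shows that $\phi_n(t)=\phi(n-t)$, with $\phi=f/Z$, is a solution.

Write $G\propto e^{-\psi}$ with $\psi(0)=0$, and read~(\ref{profile}) as a map on $\psi$. It preserves evenness and convexity, since convolutions of log-concave functions are log-concave. The new slope is $g(x-\frac12)+g(x+\frac12)$, where $g=-f'/f$. We claim that the map also preserves the bounds
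\[
m(x):=\tfrac16\min\{1,(x-2)_+\}\le\psi'(x)\le 8\cdot16^x\qquad(x>0).
\]
For the upper bound, $g(x)\le G(x-\frac32)/\int_{x-3/2}^{x-1}G\le2+8\cdot16^{x-1}$, which suffices. For the lower bound, if $x\ge\frac32$ and $J=\int_{x-3/2}^{x+3/2}m\le\frac12$, then $g(x)\ge(1-e^{-J})/3\ge J/4$. The new slope is therefore at least $(x-1)/12\ge m(x)$ on $[2,3]$, and it is nondecreasing. These functions $\psi$ form a convex set, compact under locally uniform convergence, on which the map is continuous. The Schauder--Tychonoff theorem gives a fixed point, which is smooth by~(\ref{profile}).

Since $g(x+2)$ is an average of $\psi'$ over $[x+\frac12,x+\frac72]$, we have
\be
g(x+2)\ge g(x+1)+g(x).\label{fib}
\ee
Hence $g\to\infty$, and $\phi$ decays faster than any exponential. The profile also satisfies
\be
\sum_jf(x+3j)=1,\qquad\sum_jf(x+2j)^2=E,\label{sums}
\ee
with $E$ constant, because the derivative of the second sum telescopes. Appendix~\ref{Aprofile} shows that $E\ge0.967$ and $Z\ge1.62$. We shall need
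\[
C_0=\sum_n\phi_n^2=2E/Z^2,\qquad C_2=\int\phi(x-1)\phi(x+1)\,dx.
\]
By~(\ref{sums}), $Z+Z^2C_2=\int f(x)[f(x+1)+f(x-2)]\,dx\le3$, so that
\be
C_2<0.53,\qquad C_2^2/(2C_0)<0.19.\label{constants}
\ee

\section{Stability of the solitary wave}\label{stability}

Real perturbations of the wave satisfy
\be
\dot w_n=(Kw)_n:=\phi_{n-1}w_{n-2}+\phi_{n-2}w_{n-1}-\phi_{n+2}w_{n+1}-\phi_{n+1}w_{n+2},\label{lin}
\ee
and complex ones satisfy $\dot w=Kw^*$. We use the norm $\|w\|^2=\sum\rho^{2n}|w_n|^2$ with $\rho=5/3$, and study the real-linear map $(Mw)_n=w_{n+1}(1)$ that follows the wave through one shell. It is the sum of a shift of norm $1/\rho$ and a compact operator. Its spectrum outside the radius $1/\rho$ therefore consists of isolated eigenvalues of finite multiplicity.

\subsection{Real perturbations}

Equation~(\ref{lin}) conserves $\sum\phi_nw_n$ and $H(w)=2\,{\rm Re}\sum(-1)^n\phi_nw_n$. These functionals account for eigenvalues $1$ and $-1$, and the translation mode $\phi'$ gives a second eigenvalue $1$. We now remove all three. Put
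\[
T_n=\phi_{n-1}\phi_n\phi_{n+1},\quad q_n=\frac{T_{n-1}}{\phi_n^2},\quad r_n=\frac{T_{n+1}}{\phi_n^2},\quad e_n=\sum_{j\ge0}(\phi w)_{n+1+2j}.
\]
Then $\dot\phi_n=(q_n-r_n)\phi_n$ and $\dot e_n=T_n\sum_{m=n-1}^{n+1}(e_{m-1}-e_{m+1})/\phi_m^2$. The local time shift $\tau_n=e_n/T_n$ thus obeys
\[
\dot\tau_n=\sum_{m=n-1}^{n+1}\big[q_m(\tau_{m-1}-\tau_n)-r_m(\tau_{m+1}-\tau_n)\big].
\]
For $s_n=\phi_n\phi_{n+1}(\tau_{n+1}-\tau_n)=e_{n+1}/\phi_{n+2}-e_n/\phi_{n-1}$ the diagonal terms cancel, leaving
\be
\dot s_n=\Lambda_{n-1}(\phi_ns_{n-2}+\phi_{n-2}s_{n-1})-\Lambda_{n+2}(\phi_{n+3}s_{n+1}+\phi_{n+1}s_{n+2}),\label{s}
\ee
where $\Lambda_n=\Lambda(n-t)$ and $\Lambda(x)=f(x-2)f(x+2)/f(x)^2\le1$. In the variable $x=n-t+\frac12$, the right-hand side is the operator
\[
\cL S(x)=b_2(x)S(x-2)+b_1(x)S(x-1)-b_1(-x)S(x+1)-b_2(-x)S(x+2),
\]
with $b_1(x)=\Lambda(x-\frac32)\phi(x-\frac52)$ and $b_2(x)=\Lambda(x-\frac32)\phi(x-\frac12)$. These couplings are weak. Appendix~\ref{Areal} shows that
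\be
\ell:=2\int(b_1+b_2)\le0.84.\label{ell}
\ee

Suppose that $w$ is annihilated by both conserved functionals and that, after complexification, $Mw=\mu w$ modulo $\phi'$, with $|\mu|\ge1$. Then $s_n=\mu^tS(x)$. We also have $e_n=-\sum_{j\ge0}(\phi w)_{n-1-2j}$, and the two expressions for $e_n$ give $|S(x)|\le C\rho^{-x}$. Hence $\cL S$ is integrable and
\[
S(x)=\int_x^\infty\mu^{x-y}\,\cL S(y)\,dy.
\]
It follows that $S$ is bounded, that $\sup|S|\le\ell\sup|S|$, and so $S=0$. Thus $\tau_n$ is independent of $n$, and $w$ is a multiple of $\phi'$. There are no further eigenvalues with $|\mu|\ge1$.

\subsection{Imaginary perturbations}

If $w=i\eta$, then $\dot\eta=-K\eta$. Phase rotations give the plane of solutions $\theta_n\phi_n$. Let $y_n=\rho^{n-t}(\eta_n-\theta_n\phi_n)$, with $\theta$ chosen at each instant to minimize the Euclidean norm $|y|$. With $\omega=e^{2\pi i/3}$, this means that
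\be
\sum_n\rho^{n-t}f(n-t)\,\omega^ny_n=0.\label{constraint}
\ee
The variation of $\theta$ does not contribute to the derivative of the minimum, so
\be
\frac Z2\frac{d}{dt}|y|^2=-Z\ln\rho\,|y|^2-Q_f(y),
\ee
where
\be
Q_f(y)=\sum_nf(n-t)\big[(\rho^2-\rho^{-2})y_{n-1}y_{n+1}+\rho y_{n+1}y_{n+2}-\rho^{-1}y_{n-2}y_{n-1}\big].\label{Q}
\ee
Appendix~\ref{Aphase} shows that~(\ref{constraint}) implies
\be
Q_f(y)\ge-D(t)|y|^2,\qquad\int_0^1D\,dt<0.81.\label{D}
\ee
Since $Z\ln\rho>0.82$, the map $M$ is a strict contraction modulo phase rotations.

\subsection{The helicity mode}

The space of complex perturbations has now been split into three invariant parts. The first, $X_0$, is spanned by the symmetry modes $\phi$, $\phi'$, and $i\theta\phi$; here $\phi$ generates changes of amplitude. On the second, $M$ has spectral radius less than one. The third is spanned by a real vector $w^-$ with $Mw^-=-w^-$, normalized by $H(w^-)=1$. The functional $H$ vanishes on the first two parts.

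Since $(Mw)_n-w_{n+1}$ decays faster than exponentially as $|n|\to\infty$, the limit $c=\lim_{n\to-\infty}(-1)^nw_n^-$ exists. It measures the wake left by a wave that carries helicity. Appendix~\ref{Areal} shows that $c>-0.54$. By~(\ref{constants}),
\be
\Gamma:=1+2cC_2>0.\label{Gamma}
\ee
We shall see that $\Gamma h$ is the rate at which this mode is damped when $\lambda>1$.

\section{Bursts at small shell spacing}\label{bursts}

Let $L$ be the least even integer greater than $5$ with $\phi(L-5)\le h^5$. As $h\to0$, we have $L\to\infty$ and $\rho^L=h^{-o(1)}$. Given $R>0$ and $\chi\in(h/5,1)$, define
\[
j_0=\lceil1/h\rceil,\qquad m_j=3+\lfloor(\chi-h/5)hj/5\rfloor,\qquad n_j=j+L+m_j.
\]
We consider a continuous evolution in stages $j=j_0,j_0+1,\ldots$. During stage $j$,
\be
\dot d_n=\N_n(d)+\varepsilon_n,\qquad|\varepsilon_n|\le Rk_n^{1-\chi}\max_{|m-n|\le2}|d_m|\qquad(0\le n\le n_j),\label{d}
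\ee
and $d_n=0$ on all other shells. The terms $\varepsilon_n$ are otherwise arbitrary; they will represent viscosity and the turbulent background.

We shall prove the following for all $h$ below an absolute threshold. There is an initial state $d^0$, and a rule that fixes the length of each stage at its start, such that the stages last at most $1/2$ in total and
\begin{align}
&|d_j|\ge C^{-1}k_j^{-h/5}&&\text{at the start of stage }j,\label{amp}\\
&|d_{n_j-1}|+|d_{n_j}|\le Ce^{-(m_j-1)^2}&&\text{throughout stage }j.\label{front}
\end{align}
Here $d^0$ and $C$ depend only on $h$, $\chi$, and $R$. In the rest of this section all implied constants are independent of these parameters and of $j$, and $O(h^{a-})$ stands for $O(h^{a-o(1)})$.

\subsection{Induction hypothesis}

At stage $j$ we choose an amplitude $A_j$ and a phase rotation, put $V_n=e^{-i\theta_n}d_{j+n}/A_j$, and measure time $t$ from the start of the stage in units of $1/(k_jA_j)$. Suppose that
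\be
\tfrac12A_{j_0}(k_j/k_{j_0})^{-h/5}\le A_j\le2A_{j_0}.\label{A}
\ee
For $A_{j_0}$ large enough, the choice of $m_j$ gives $R\lambda^{L+m_j}k_j^{-\chi}/A_j\le h^5e^{-4m_j}$ for every $j$. On the active shells, therefore,
\be
|\dot V_n-\N_n(V)|\le h^5e^{-4m_j}\max_{|m-n|\le2}|V_m|.\label{V}
\ee
We monitor the energy and helicity of the pulse and the enstrophy of its wake:
\[
\cE=\sum_{n\ge-L}|V_n|^2,\qquad\cH=\sum_{n\ge-L}(-\lambda)^n|V_n|^2,\qquad\Omega=\sum_{n<-L}\lambda^{2n}|V_n|^2.
\]

Let $\Pi$ be the spectral projection that annihilates $X_0$. Let $a(t)=\partial_h\N(\phi(\cdot-t))|_{h=0}$, and let $\hat a$ be the solution of $\dot w=Kw+a$, $w(0)=0$, evaluated at $t=1$ and shifted back by one shell. Define the real vector $w^+=(1-\Pi M)^{-1}\Pi\hat a$. The differences $w^+_n-w^+_{n+1}$ decay faster than exponentially in both directions. Thus $w^+_n$ tends rapidly to zero as $n\to\infty$ and to a limit $w^+_{-\infty}$ as $n\to-\infty$. We pass to an equivalent norm in which $\Pi M$ is a strict contraction on the kernel of $H$.

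The induction hypothesis is that, at the start of the stage,
\begin{gather}
V=\phi+hw^++\xi w^-+z,\qquad H(z)=0,\qquad\|z\|\le h^{5/4},\qquad|\xi|\le2h^{9/8},\label{I1}\\
|\cH-\tfrac12h^2C_2^2|\le h^{9/8},\qquad\Omega\le h^{3/4},\qquad|V_{L+m}|\le h^{3/2}e^{-m^2}\quad(m\ge1).\label{I2}
\end{gather}
For $d^0$ we take $V=\phi+hw^+$ on $-j_0\le n\le L$ and zero elsewhere. Then $\Omega=O(h)$, and all the conditions are immediate except that on $\cH$. That one follows from~(\ref{Hxi}) below, whose derivation does not use it.

\subsection{Evolution through one stage}

Put $w=V-\phi(\cdot-t)$ for $0\le t\le2$. As long as $\|w\|=O(h)$ and $\Omega\le2h^{3/4}$, we have $\sup_n\lambda^n|w_n|=O(h^{3/8})$. Hence $\|\N(w)\|=O(h^{11/8})$ and
\be
\dot w=Kw^*+ha+O(h^{11/8}).\label{w}
\ee
The error in~(\ref{V}) and the two ends of the lattice contribute only $O(h^{5-})$.

The shells near $-L$ have size $O(h^{1-})$, so the triads that straddle this cut change $\cE$, $\cH$, and $\Omega$ at a rate $O(h^{3-})$. A triad $(n,n+1,n+2)$ within the wake contributes
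\[
2\lambda^{3n}(\lambda^3+\lambda^2-\lambda-1)\,{\rm Re}(V_nV_{n+1}V_{n+2})
\]
to $\dot\Omega$. Therefore
\be
|\dot\cE|+|\dot\cH|=O(h^{3-}),\qquad|\dot\Omega|\le Ch\Omega^{3/2}+O(h^{3-}).\label{rates}
\ee
By~(\ref{w}) and~(\ref{rates}), the assumed bounds on $w$ and $\Omega$ persist up to $t=2$.

Similarly, while $|V_{L+m}|\le2h^{3/2}e^{-m^2}$ for all $m\ge1$, (\ref{V}) gives $|\dot V_{L+m}|\le Ch^2e^{-m^2}$. For $m\le2$ this uses $V_{L-1},V_L=O(h)$, and for $m\ge3$ it uses $\lambda^me^{-(m-1)^2-(m-2)^2}\le Ce^{-m^2}$. So this bound also persists. It implies~(\ref{front}), and after a shift by one shell it restores the last condition in~(\ref{I2}).

At $t=1$ the shifted state is $\phi+Mw(0)+h\hat a+O(h^{11/8})$. We cancel the $X_0$ component of $Mw(0)+h\hat a$ by changing the duration, the phases, and the ratio $\alpha=A_{j+1}/A_j$ by $O(h)$. This introduces an error $O(h^2)$. With primes marking the start of the next stage,
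\be
\xi'=-\xi+O(h^{11/8}),\qquad z'=\Pi Mz+O(h^{11/8}),\label{step}
\ee
so that $\|z'\|\le h^{5/4}$.

\subsection{Energy and helicity balances}

When the stage ends, shell $-L$ passes from the pulse to the wake. Its value is
\be
V_{-L}=hw^+_{-\infty}+c\xi+O(h^{5/4-}),\label{shed}
\ee
and~(\ref{rates}) gives
\begin{align}
\alpha^2\cE'&=\cE-|V_{-L}|^2+O(h^{3-}),\label{Ebal}\\
-\lambda\alpha^2\cH'&=\cH-|V_{-L}|^2+O(h^{3-}),\label{Hbal}\\
\lambda^2\alpha^2\Omega'&=\Omega+O(h^2).\label{Obal}
\end{align}
By~(\ref{I1}) and~(\ref{step}), $\cE$ and $\cE'$ both equal $C_0+2h\sum\phi_nw_n^++O(h^{9/8})$. Hence $\alpha=1+O(h^{9/8})$. Then~(\ref{Obal}) yields $\Omega'\le(1-h)h^{3/4}+O(h^2)\le h^{3/4}$.

Expanding the helicity gives $\cH=\xi+c_1h+O(h^{2-})$ for a fixed number $c_1$, and likewise for $\cH'$. At order $h$, (\ref{Hbal}) reads $-c_1=c_1$. Thus
\be
\cH=\xi+O(h^{2-}).\label{Hxi}
\ee

To find $w^+_{-\infty}$, consider ${\rm Re}\sum_{n\ge-L}V_n$. The first and last terms of~(\ref{N}) telescope in this sum, and the middle term increases it by $hC_2+o(h)$ during the stage. It then loses $hw^+_{-\infty}+o(h)$ to the wake. By~(\ref{I1}) and~(\ref{step}) it returns to its initial value to within $o(h)$. Therefore $w^+_{-\infty}=C_2$.

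Substituting~(\ref{shed}) and~(\ref{Hxi}) into~(\ref{Hbal}) now gives
\be
\cH'-\tfrac12h^2C_2^2=-(1-\Gamma h)\big(\cH-\tfrac12h^2C_2^2\big)+O(h^{9/4-}).
\ee
By~(\ref{Gamma}), the gain $\Gamma h^{17/8}$ exceeds the error. The bound on $\cH$ is therefore reproduced, and by~(\ref{Hxi}) so is the bound on $\xi$.

Finally, (\ref{Ebal}) becomes
\be
A_{j+1}^2\cE'=A_j^2\cE\,\big[1-h^2\big(C_2^2/C_0+o(1)\big)\big].\label{loss}
\ee
Since $\cE=C_0+O(h)$ at every stage, (\ref{loss}) and~(\ref{constants}) give~(\ref{A}) for $j+1$. This closes the induction and proves~(\ref{amp}). The total duration is at most $\sum_j2/(k_jA_j)$, which is below $1/2$ for large $A_{j_0}$.

\section{Effect of bursts on the scaling exponents}\label{statistics}

Suppose that~(\ref{main}) fails for some $p\ge3$ and some $h$ below the threshold of Sect.~\ref{bursts}. We can then choose $\chi\in(h/5,1)$ and $\zeta<\min(\zeta_p,p)$ with $\epsilon=\zeta-1-(p-1)\chi>0$. We first show that large excursions must be rare, and then that a burst produces them with a fixed probability.

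Let $v$ be the stationary solution; the factor $i$ in $u=iv$ is absorbed into the forcing. The process $Y=v_n-\sigma_nW_n$ is differentiable, and
\[
\sup_{0\le t\le1}|Y|^{p-1}\le|Y(0)|^{p-1}+(p-1)\int_0^1|Y|^{p-2}\big(|\N_n(v)|+\nu k_n^2|v_n|+|\mathcal F_n|\big)\,dt.
\]
H\"older's inequality, (\ref{zetadef}), and the rapid decay of $\sigma_n$ give $\limsup\<\sup_t|v_n|^{p-1}\>\le Ck_n^{1-\zeta}$. Hence, for any $R_0>0$,
\be
\limsup\,\Pr\Big(\sup_{0\le t\le1}|v_n|\ge R_0k_n^{-\chi}\Big)\le CR_0^{1-p}k_n^{-\epsilon}.\label{rare}
\ee
Choose $R_0$ so that the right-hand side sums over $n$ to at most $1/4$, and fix a large shell number $J$. Far enough along the sequence, $N>n_J+4$, $\nu k_{n_J}^2\le1$, and the event
\be
|v_n(t)|<R_0k_n^{-\chi}\qquad(0\le t\le1,\ n\le n_J+4)\label{quiet}
\ee
has probability at least $1/2$.

Let $\tilde v$ be a second solution with the same initial value, driven by $\dot W_n+U_n$ for a control $U$. The difference $d=\tilde v-v$ obeys
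\[
\dot d_n=\N_n(d)+\varepsilon_n+\sigma_nU_n,\qquad\varepsilon_n=\N_n(v+d)-\N_n(v)-\N_n(d)-\nu k_n^2d_n.
\]
While~(\ref{quiet}) holds, $\varepsilon_n$ satisfies the bound in~(\ref{d}), with an $R$ that depends only on $R_0$.

For $t\le1/2$ we choose $U$ so that $d=2t\,d^0$. This takes a bounded control on a fixed number of shells. Afterwards, during stage $j$, we use $U$ only to hold $d_{n_j+1}$ and $d_{n_j+2}$ at zero. The higher shells of $d$ then remain zero as well, so $d$ evolves exactly as in Sect.~\ref{bursts}. We switch the control off when stage $J$ begins or when~(\ref{quiet}) first fails. The control is adapted, and by~(\ref{front}) and~(\ref{noise}),
\be
\int_0^1|U|^2dt\le C+C\sum_{j\ge j_0}\frac{k_{n_j}^2e^{-2(m_j-1)^2}}{\min(\sigma_{n_j+1},\sigma_{n_j+2})^2}=:K_0<\infty,
\ee
because $m_j$ and $n_j$ both grow linearly in $j$. The constant $K_0$ does not depend on $J$, $\nu$, or $N$.

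By Girsanov's theorem and the Cauchy--Schwarz inequality, any set $\mathcal A$ of paths satisfies
\[
\Pr(\tilde v\in\mathcal A)^2\le e^{K_0}\Pr(v\in\mathcal A).
\]
Let $\mathcal A$ be the set of paths with $\sup_{t\le1}|v_J|\ge k_J^{-\chi}$. On the event~(\ref{quiet}), (\ref{amp}) shows that $|\tilde v_J|$ reaches $C^{-1}k_J^{-h/5}-R_0k_J^{-\chi}$, so $\tilde v\in\mathcal A$ if $J$ is large. Thus $\Pr(v\in\mathcal A)\ge e^{-K_0}/4$. For large $J$ this contradicts~(\ref{rare}), and the theorem is proved.

\section{Conclusions}

We have shown that helicity conservation does not protect the scaling exponents of the GOY model. The drift observed in \cite{Bowman} continues to the extreme: as $\lambda\to1$, every exponent of order $p\ge3$ is bounded by $1+o(1)$.

The reason is a difference of orders. A pulse needs about $1/h$ shells to cross an octave, but its wake has amplitude $O(h)$ and removes only a fraction $O(h^2)$ of its energy at each of them. Helicity conservation assists this transport, since the helicity balance damps the only neutral mode that does not come from a symmetry.

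The result has three limitations. We have not estimated $\lambda_0$, so~(\ref{main}) is not asserted at the ratios simulated in \cite{Bowman}. The proof needs noise on every shell, although that noise may be arbitrarily weak and smooth. Finally, the theorem excludes steeper scaling but does not establish that exact power laws exist.

\appendix

\section{Bounds on the wave profile}\label{Aprofile}

Let $Y$ and $Y'$ be independent with density $G$. Put $F(x)=\Pr(Y>x)$ and $F_j=F(j/2)$, so that $f(x)=F(x-\frac32)-F(x+\frac32)$. The partial sum $I(x)=\sum_{j\ge0}f(x+2j)^2$ satisfies
\be
-I'(x)=2f(x)G(x-\tfrac32)=2f(x-2)G(x-\tfrac12).\label{Iprime}
\ee
Integration gives
\be
I(x)\le F(x-\tfrac32)^2,\qquad I(x)\le1-[1-F(x-\tfrac12)]^2,\qquad I(x)\le2f(x-2)F(x-\tfrac12),\label{Ibounds}
\ee
the last for $x\ge2$.

{\it A first estimate.} Let $\Xi=|Y+Y'|$. Integrating~(\ref{Iprime}) over the line gives $E=\Pr(\Xi\le3)$, while $2E=\int f^2=\<(3-\Xi)_+\>$. Thus $\Xi$ has conditional mean $1$ on $[0,3]$. Compare its log-concave density with the exponential that has the same mass and mean there, whose rate is $r=0.716\ldots$. The difference has the sign pattern $-,+,-$ on $[0,3]$ and remains nonpositive beyond. Hence $\delta:=1-E\le e^{-3r}<0.12$. Concave functions on $[0,3]$ also have at least their exponential average, so
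\be
Z=\<(3-|1+Y+Y'|)_+\>\ge\<\min\{2,(3-\Xi)_+\}\>\ge1.676\,E.\label{Z}
\ee

{\it Upper bounds.} The identities $E=2I(1)=I(\frac12)+I(\frac32)=f(0)^2+2I(2)$ and the first of~(\ref{Ibounds}) give
\be
F_1\le1-\sqrt{E/2},\qquad F_2\le1-\sqrt{E-\tfrac14},\qquad F_3\le\tfrac12-\tfrac12\sqrt{E-2F_1^2}.\label{F123}
\ee
By~(\ref{fib}), the function $\kappa(x)=f(x+2)/f(x)^2$ is nonincreasing. For $y\ge x$, therefore,
\[
\frac{G(y)}{G(y-1)}=\frac{f(y+\frac12)}{f(y-\frac32)}\le\big[\kappa(x-\tfrac32)F(y-1)\big]^{1/2}.
\]
Integration yields $F(x)\le\frac23F(x-1)^2/f(x-\frac32)$, and in particular
\be
F_4\le\frac{2F_2^2}{3(1-F_2-F_3)},\qquad F_5\le\frac{2F_3^2}{3(1-F_1-F_4)},\qquad F_6\le\frac{2F_4^2}{3(\frac12-F_5)}.\label{F456}
\ee
Next, $\delta=2\Pr(Y+Y'>3)=2F_3^2+4\int_{-\infty}^{3/2}F(3-y)G(y)\,dy$. By log-concavity, $F(3-y)$ is a convex function of $F(y)$. The trapezoidal rule with nodes $y=\frac32,1,\frac12,0,-\infty$ thus gives
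\be
\delta\le2F_2F_3+2F_4(F_1-F_3)+F_5+2F_6.\label{delta}
\ee
On decreasing sequences, the right-hand side increases with each $F_j$. Successive passes through~(\ref{F123})--(\ref{delta}) improve the bound on $\delta$ from $0.12$ to $0.075$, $0.05$, $0.039$, $0.035$, and $0.033$. Hence $E\ge0.967$, $Z\ge1.62$, and
\[
(F_1,\ldots,F_6)\le(0.3047,\ 0.1533,\ 0.0581,\ 0.0199,\ 0.0034,\ 0.0006).
\]
Log-concavity of $F$ gives $F_{6+i}\le0.0006\cdot3^{-i}$.

{\it Lower bounds.} The second of~(\ref{Ibounds}), at $x=1$ and $\frac32$, now gives $F_1\ge0.2911$ and $F_2\ge0.1336$. The third, at $x=2$ and $\frac52$, gives $F_3\ge0.0466$ and $F_4\ge0.0102$. The resulting enclosure of $f$ is listed in Table~\ref{table}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|}
\hline
$|x|$&0&1/2&1&3/2&2&5/2&3&7/2&4\\\hline
$P(x)$&.895&.842&.700&.500&.298&.144&.052&.015&0\\\hline
$|f-P|\le$&.012&.016&.009&.001&.008&.011&.007&.005&.004\\\hline
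\end{tabular}
\caption{Enclosure of the profile. The function $P$ is linear between these nodes and vanishes for $|x|\ge4$.}\label{table}
\end{center}
\end{table}

\section{Constants for real perturbations}\label{Areal}

{\it The coupling strength.} We have $\ell/4=\int\Lambda(x)\phi(x-1)\,dx=\int\kappa(x)G(x-\frac32)\,dx$. By Table~\ref{table}, the values $\kappa(\frac32-\frac j2)$, $j=0,\ldots,6$, are at most
\[
\kappa_j=0.081,\ 0.124,\ 0.228,\ 0.393,\ 0.735,\ 1.49,\ 3.45.
\]
Since $\kappa$ is nonincreasing, the range $x>-\frac32$ contributes at most $\kappa_0+\sum_{j=0}^5F_j(\kappa_{j+1}-\kappa_j)<0.202$. By~(\ref{fib}), $(\ln\Lambda)'\le-g(x-1)-g(x-2)\le0$ for $x\ge\frac32$. As $\Lambda$ is even, the remaining range contributes at most $\Lambda(\frac32)\int_{5/2}^\infty\phi\le0.07\times0.12/1.62<0.006$. This proves~(\ref{ell}).

{\it The helicity wake.} For the mode $w^-$, write $s_n=(-1)^nS(x)$. Then $-S'=\cL_-S$, where $\cL_-$ is $\cL$ with $b_1$ replaced by $-b_1$. The constant sequence $e^0_n=(-1)^{n+1}/4$ also solves the equation for $e_n$. It gives a second, even solution
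\[
S^0(x)=\frac1{4\phi(x+\frac32)}+\frac1{4\phi(x-\frac32)}.
\]
The conditions $H(w^-)=1$ and $\sum\phi_nw_n^-=0$ imply that $e_n-e_n^0=-\sum_{j\ge0}(\phi w^-)_{n-1-2j}$. Consequently $\hat S=S-S^0\,1_{x<0}$ is bounded, tends to $0$ at $+\infty$, and tends to $-c$ at $-\infty$.

The adjoint $\cL_-^\dagger$ maps even functions to odd ones, and its coefficients have total mass $\ell/2\le0.42$ on $x>0$. The equation $\Psi(x)=1-\int_{|x|}^\infty\cL_-^\dagger\Psi$ therefore has a bounded even solution, which satisfies $\Psi'=\cL_-^\dagger\Psi$. Its supremum $\Psi_*$ is at most $1/0.58$. Its variation on a half-line is at most $0.42\Psi_*$, so $\Psi\ge0.58\Psi_*>0$.

Integrating $\Psi(\hat S'+\cL_-\hat S)$ over the line, including the jump at the origin, gives
\[
c=\Psi(0)S^0(0)+2\int_0^1\Psi b_1S^0(x-1)\,dx-2\int_0^2\Psi b_2S^0(x-2)\,dx.
\]
The middle term is positive, and $S^0(0)\ge Z$ since $f(\frac32)\le\frac12$. With $y=x-\frac32$, (\ref{sums}) gives
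\[
4b_2(x)S^0(x-2)=\kappa(y)[f(y-2)+f(y+1)]\le\kappa(y).
\]
On each half-unit interval, we bound $f(y+2)$ by its maximum and the convex function $f^{-2}$ by its chord. Table~\ref{table} then gives $\int_{-3/2}^{1/2}\kappa\le2.5$. Hence $c\ge\Psi_*(0.58\times1.62-1.25)>-0.54$.

\section{Inequality for imaginary perturbations}\label{Aphase}

We first treat the tabulated profile $P$ and then bound the error. Let $B(x)=\rho^xf(x)$, and let $b$ be the linear interpolant of $\rho^xP(x)$ on the half-integer grid.

{\it Two matrices.} At $t=0$ and $t=\frac12$, every real $y$ satisfies
\be
Q_P(y)+\tfrac32\Big|\sum_nb(n-t)\omega^ny_n\Big|^2+D_t|y|^2\ge0,\qquad D_0=0.60,\quad D_{1/2}=0.63.\label{matrix}
\ee
With $x_n=n-t$, the symmetric matrix of this form has entries
\[
D_t\delta_{nm}+\tfrac32b(x_n)b(x_m)\cos\tfrac{2\pi(n-m)}3,
\]
augmented by $\frac56P(x_{n-1})-\frac3{10}P(x_{n+2})$ in position $(n,n+1)$ and by $\frac{272}{225}P(x_n)$ in position $(n-1,n+1)$. It is diagonal outside $|x_n|\le\frac{11}2$. Gaussian elimination in order of increasing $n$ gives the following pivots, rounded to two decimals:
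\begin{align*}
t=0:&\quad.60,\ .60,\ .59,\ .54,\ .61,\ .67,\ 1.27,\ .85,\ .12,\ .19,\ .59;\\
t=\tfrac12:&\quad.63,\ .63,\ .63,\ .60,\ .59,\ .69,\ 1.07,\ 1.44,\ .36,\ .30,\ .59,\ .63.
\end{align*}
All are positive, which proves~(\ref{matrix}). The case $t=1$ is a shift of $t=0$.

{\it Intermediate times.} Let $t$ lie a fraction $\vartheta$ of the way between two of these times, and take the corresponding convex combination of~(\ref{matrix}). Under the constraint~(\ref{constraint}), the combined squared moduli are at most
\[
\Big[\sum_n(b-B)^2(n-t)+\vartheta(1-\vartheta)\sum_n(\Delta b_n)^2\Big]|y|^2,
\]
where $\Delta b_n$ is the change of $b(n-t)$ between the two times. The squares of all half-step increments of $b$ sum to less than $0.486$.

For the change of profile, we group the shells modulo three to see that $\sum_{0<m-n\le2}y_n^2y_m^2\le|y|^4/3$. The Cauchy--Schwarz inequality then gives
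\[
|Q_{f-P}(y)|\le1.92\Big[\sum_n(f-P)^2(n-t)\Big]^{1/2}|y|^2,
\]
since $(\rho^2-\rho^{-2})^2+(\rho+\rho^{-1})^2<3\times1.92^2$. On integrating over $t$, we obtain $Q_f\ge-D(t)|y|^2$ with
\be
\int_0^1D\,dt\le0.615+1.92\,\|f-P\|_2+\tfrac32\Big(\|B-b\|_2^2+\frac{0.486}{12}\Big),\label{budget}
\ee
where the norms are those of $L^2(\mathbb R)$.

{\it Size of the errors.} The linear interpolant of nodal errors $\epsilon_j$ has squared norm at most $\frac12\sum\epsilon_j^2$. By Table~\ref{table} and the tail bound on $F_{6+i}$, the nodal errors contribute at most $0.0263$ to $\|f-P\|_2$ and $0.055$ to $\|B-b\|_2$. By Wirtinger's inequality, interpolation contributes at most $\|f''\|_2/4\pi^2$ and $\|B''\|_2/4\pi^2$, respectively.

To bound these derivatives, note that $G(0)=f(\frac12)^2/Z\le0.455$. For $x>0$,
\begin{align*}
0\le-Z^2G'(x)&\le f(x-\tfrac12)^2f(x-\tfrac32)+f(x+\tfrac12)f(x-\tfrac32)f(x-\tfrac52)\\
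&\le f(0)\big[f(\tfrac12)^2+\tfrac14\big],
\end{align*}
so $|G'|\le0.341$. Thus $\|f''\|_2\le2\|G'\|_2\le2(0.341\times0.91)^{1/2}<1.12$.

Put $a=\ln\rho$. The bounds on $F_j$ give
\[
\<\sinh2a|Y|\>\le\sinh a+2\sum_{j\ge1}F_j[\sinh(j+1)a-\sinh ja]<1.6,
\]
and hence $\int\rho^{2x}|G'|=2G(0)+2a\<\sinh2a|Y|\>\le2.55$. By Plancherel's theorem,
\[
\|B''\|_2\le\|\rho^xf''\|_2\le(\rho^{3/2}+\rho^{-3/2})(0.341\times2.55)^{1/2}<2.45.
\]
Altogether $\|f-P\|_2\le0.055$ and $\|B-b\|_2\le0.12$. The right-hand side of~(\ref{budget}) is then less than $0.804$, which proves~(\ref{D}).

\begin{thebibliography}{99}
\bibitem{Luca} L. Biferale, Annu. Rev. Fluid Mech. 35 (2003) 441.
\bibitem{Gled} E. B. Gledzer, Sov. Phys. Dokl. 18 (1973) 216.
\bibitem{OY} K. Ohkitani and M. Yamada, Prog. Theor. Phys. 81 (1989) 329.
\bibitem{KLWB} L. Kadanoff, D. Lohse, J. Wang, and R. Benzi, Phys. Fluids 7 (1995) 617.
\bibitem{Bowman} J. C. Bowman, C. R. Doering, B. Eckhardt, J. Davoudi, M. Roberts, and J. Schumacher, Physica D 218 (2006) 1.
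\bibitem{MG} L. Manfredini and \"O. D. G\"urcan, Nonlinear phase synchronization and the role of spacing in shell models, arXiv:2507.14142.
\bibitem{M21} A. A. Mailybaev, Commun. Math. Phys. 388 (2021) 469.
\bibitem{MT} A. A. Mailybaev and S. Thalabard, arXiv:2605.26359; A. A. Mailybaev, arXiv:2608.25167.
\bibitem{Kim} T. Kim, Finite-time blowup in the inviscid GOY and Sabra models, arXiv:2611.32870.
\bibitem{ABJNO} K. H. Andersen, T. Bohr, M. H. Jensen, J. L. Nielsen, and P. Olesen, Pulses in the zero-spacing limit of the GOY model, Physica D 138 (2000) 44.
\bibitem{Siggia} E. D. Siggia, Phys. Rev. A 17 (1978) 1166.
\bibitem{DG} T. Dombre and J.-L. Gilson, Physica D 111 (1998) 265.
\bibitem{M13} A. A. Mailybaev, Phys. Rev. E 87 (2013) 053011.
\bibitem{PW} R. L. Pego and M. I. Weinstein, Commun. Math. Phys. 164 (1994) 305.
\bibitem{FP} G. Friesecke and R. L. Pego, Nonlinearity 15 (2002) 1343.
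\bibitem{KMM} M. Kowalczyk, Y. Martel, and C. Mu\~noz, J. Eur. Math. Soc. 24 (2022) 2133.
\bibitem{KN} C. J. Knickerbocker and A. C. Newell, J. Fluid Mech. 98 (1980) 803.
\bibitem{Hairer} M. Hairer, Probab. Theory Relat. Fields 124 (2002) 345.
\end{thebibliography}

\end{document}
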